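\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vpi}{\varphi}
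\newcommand{\mt}{\emptyset}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\sca}[1]{\langle#1\rangle}

\begin{document}

\title[Tensor algebras of monomial ideals]{Classifying the tensor algebras of
monomial ideals by translating the generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kakariadis and Shalit classified the two tensor algebras attached to a monomial
ideal in noncommuting variables. The algebra of the subproduct system determines
the ideal up to a permutation of the variables, and the algebra of the
C*-correspondence determines the quantised dynamics up to local conjugacy.
We obtain both parts from one short argument. We subtract from each generator
the constant term of its image, and compare the terms of lowest degree.
No continuity is assumed. Hence the second classification, which was known for
bounded isomorphisms, holds for algebraic ones.
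\end{abstract}

\maketitle

\section{Introduction}

An operator algebra built from a combinatorial object is useful as an invariant
to the extent that the object can be recovered from it. For tensor algebras the
recovery is usually easy when an isomorphism respects the grading. The work lies
in dealing with isomorphisms that do not, and there are two ways to proceed:
\begin{itemize}
\item[\textbf{(a)}] replace the isomorphism by a better one; or
\item[\textbf{(b)}] keep the isomorphism and replace the generators.
\end{itemize}
This paper shows that for the algebras of monomial ideals the second way is short.

\subsection*{Motivation}

A monomial ideal $\I$ of $\bC\sca{x_1,\dots,x_d}$ gives rise to a subproduct
system $X$ in the sense of Shalit and Solel \cite{ShaSol09}, and to a
C*-correspondence $E$ that was introduced by Kakariadis and Shalit \cite{KakSha}.
The main theorem of \cite{KakSha} that concerns us is the classification of their
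tensor algebras $\A_X$ and $\T_E^+$. It comes in two parts.

The algebras $\A_X$ are classified in \cite[Theorem 9.2]{KakSha}. The proof
passes to a vacuum preserving isomorphism by the disc trick of Davidson, Ramsey
and Shalit \cite{DRS11}, which rests on the complex geometry of the character
space. It ends with Borel's theorem on maximal tori, or with the determinant
argument of \cite[Remark 9.4]{KakSha}. Later treatments of bounded isomorphisms
also follow (a): see Hartz and Shalit \cite{HarSha}, and the two-circle trick of
Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}.

The algebras $\T_E^+$ are classified up to bounded isomorphism in
\cite[Corollary 8.12]{KakSha}. Like the earlier arguments of Davidson and
Katsoulis \cite{DavKat11} and of Davidson and Roydor \cite{DavRoy11}, the proof
studies analytic sets of characters, triangular representations and germs of maps.
Katsoulis and Ramsey \cite{KatRam} found a more direct approach for completely
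isometric isomorphisms of tensor algebras of unital multivariable systems. It
follows (a) by means of M\"obius automorphisms.

Way (b) is familiar in ring theory. Bell and Zhang \cite{BelZha17} translate
generators to prove that isomorphic connected graded algebras, finitely generated
in degree one, are isomorphic as graded algebras. For monomial algebras see also
Bell and Greenfeld \cite[Theorem 5.4]{BelGre}. These results do not apply directly
here, since an isomorphism of the closed algebras need not preserve polynomials.

\subsection*{Main results}

We prove both parts of the classification, with all their equivalent conditions
(Theorems \ref{T:cor} and \ref{T:sps}). Given an algebraic isomorphism $\Phi$ and
generators $v_j$, we put $u_j=v_j-\la_j$, where $\la_j$ is chosen so that
$\Phi(u_j)$ has no constant term. A mean value and a geometric series show that
every element has a finite Taylor expansion with remainder in the $u_j$
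(Section \ref{S:trans}). It then remains to see that the $u_j$ satisfy the same
relations as the $v_j$. For $\T_E^+$ this takes one line, and for $\A_X$ it is a
dimension count. A nonzero term in a determinant supplies the permutation.

The argument gives slightly more. Theorem \ref{T:cor} answers
\cite[Question 8.13]{KakSha}. Corollary \ref{C:cont} shows that every isomorphism
between the algebras $\A_X$ is continuous, which is proved under an extra
hypothesis in \cite[Remark 9.6]{KakSha}.
No result of \cite{KakSha} is used. We do not discuss the other topics of that
paper, such as C*-envelopes or general homogeneous ideals.

\section{Preliminaries}

\subsection{Subproduct systems}

As in \cite{KakSha}, the monomial ideal $\I$ is assumed to contain none of the
variables $x_1,\dots,x_d$. For a tuple $(s_j)$ and a word $\mu=\mu_1\dots\mu_n$ we
write $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$. The word $\mu$ is \emph{forbidden} if
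$x_\mu\in\I$ and \emph{allowable} otherwise. Let $\La^*$ be the set of allowable
words. On $\ell^2(\La^*)$ define $T_je_\nu=e_{j\nu}$ if $j\nu\in\La^*$, and
$T_je_\nu=0$ otherwise. The unital norm closed algebra generated by the $T_j$ is
$\A_X$.

We have $T_\mu=0$ for forbidden $\mu$. The other $T_\mu$ are linearly independent
because $T_\mu e_\mt=e_\mu$. So their span is a copy of
$\bC\sca{x_1,\dots,x_d}/\I$. The subproduct system $X$ consists of the Hilbert
spaces $X(n)=\spn\{e_\mu:\mu\in\La^*,\,|\mu|=n\}$, with the product
$e_\mu\cdot e_\nu=T_\mu e_\nu$. A \emph{similarity} of two such systems is a
sequence of linear bijections $V_n\colon X(n)\to Y(n)$ that preserves products and
has $\sup_n\|V_n^{\pm1}\|<\infty$. It is an \emph{isomorphism} if every $V_n$ is
unitary.

\subsection{The quantised dynamics and the C*-correspondence}

The diagonal projections $T_\mu^*T_\mu$, $\mu\in\La^*$, generate a unital
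commutative C*-algebra $A=C(\Om)$, with $\Om$ totally disconnected. The formula
$\al_j(a)=T_j^*aT_j$ defines a $*$-endomorphism of $A$, and $aT_j=T_j\al_j(a)$.
The projection $p_j=\al_j(1)$ is the characteristic function of a clopen set
$\Om^j$, on which $\al_j(a)=a\circ\vpi_j$ for a continuous
$\vpi_j\colon\Om^j\to\Om$. The system $(\Om,\vpi)$ is the \emph{quantised
dynamics} of $\I$. The index set $S_\I(\om)=\{j:\om\in\Om^j\}$ is locally constant
in $\om$.

The space $E=\sum_jT_jA$ is a C*-correspondence over $A$, with
$\sca{\xi,\eta}=\xi^*\eta$. We realise its tensor algebra $\T_E^+$ on the Fock
module $A\oplus E\oplus E^{\otimes2}\oplus\cdots$; see \cite[Section 6]{Kat04} for
the agreement with the universal definition. It is the closed algebra generated by
$A$ and the creation operators $v_j$ of the vectors $T_j$, and
\begin{equation}\label{E:rel}
av_j=v_j\al_j(a),\qquad v_i^*v_j=\delta_{ij}p_j .
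\end{equation}
We identify $E$ with $\sum_jv_jA$. When $\I=(0)$, both $\T_E^+$ and $\A_X$ are the
noncommutative disc algebra $\fA_d$.

For a second monomial ideal $\J\lhd\bC\sca{y_1,\dots,y_{d'}}$ we write
$Y,R_i,B,\be_i,q_i,\psi_i,F,w_i$ in place of $X,T_j,A,\al_j,p_j,\vpi_j,E,v_j$.
A \emph{unitary equivalence} of $E$ and $F$ is a bijective bimodule map that
preserves inner products, once $A$ and $B$ are identified by some $*$-isomorphism.

\begin{definition}\label{D:loc}
The quantised dynamics of $\I$ and $\J$ are \emph{locally conjugate} if $A$ and $B$
can be identified by a $*$-isomorphism so that the following holds. Every
$\om\in\Om$ has a neighbourhood $U$ on which $S_\I$ and $S_\J$ are constant, and
there is a bijection $\pi\colon S_\I(\om)\to S_\J(\om)$ such that
\[
\al_j(a)|_U=\be_{\pi(j)}(a)|_U\qquad(a\in A,\ j\in S_\I(\om)).
\]
Equivalently, $\vpi_j=\psi_{\pi(j)}$ on $U$.
\end{definition}

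This is the $Q$-$P$-local piecewise conjugacy of \cite[Definition 8.6]{KakSha}. It
forces $d=d'$, since the vector state of $e_\mt$ belongs to every $\Om^j$.

There is also a minimal version. Let $A_0$ be the C*-algebra generated by the
$T_\mu^*T_\mu$ with $\mu\neq\mt$, and let $E_0$ be $E$ regarded as a
C*-correspondence over $A_0$. The \emph{minimal dynamics} is $(A_0,\al)$, and
Definition \ref{D:loc} applies to it with $A_0$ in place of $A$.

\subsection{Fourier coefficients}\label{S:fourier}

Let $\A$ be either $\T_E^+$ or $\A_X$. In the first case put $D=A$. In the second
put $D=\bC I$ and $v_j=T_j$. We call $D$ the \emph{diagonal}. In both cases
$[v_1,\dots,v_d]$ is a row contraction, and the closed subspaces
$\A_n=\sum_{|\mu|=n}v_\mu D$ have dense span and satisfy
$\A_m\A_n\subseteq\A_{m+n}$.

The grading of the Fock space gives a point-norm continuous action $\tau$ of $\bT$
by isometric automorphisms, with $\tau_t(x)=t^nx$ on $\A_n$. The map
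$\bE_n(x)=\int_\bT t^{-n}\tau_t(x)\,dt$ is a contractive projection onto $\A_n$ for
$n\geq0$, and is zero for $n<0$. By density,
\begin{equation}\label{E:prod}
\bE_n(xy)=\sum_{k=0}^n\bE_k(x)\,\bE_{n-k}(y).
\end{equation}
In particular $\bE_0$ is a homomorphism onto $D$.

\section{Translating the generators}\label{S:trans}

Throughout this section $\A$ and $\B$ are algebras as in Section \ref{S:fourier},
with diagonals $D$ and $D'$, and $\Phi\colon\A\to\B$ is an algebraic isomorphism.
Recall that characters of a Banach algebra are automatically contractive.

\begin{lemma}\label{L:mean}
The map $\ga=\bE_0\Phi|_D$ is a $*$-isomorphism of $D$ onto $D'$, with inverse
$\bE_0\Phi^{-1}|_{D'}$. The elements $\la_j=\ga^{-1}\bE_0\Phi(v_j)$ of $D$ satisfy
$\|\sum_j\la_j\la_j^*\|<1$.
\end{lemma}

\begin{proof}
Let $\theta$ be a character of $\A$ and put $\chi=\theta\Phi^{-1}$. For $x\in\A$
consider the continuous function
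\[
h(t)=\chi\tau_t\Phi(x),\qquad t\in\bT.
\]
Then $h(1)=\theta(x)$, the mean of $h$ is $\chi\bE_0\Phi(x)$, and the negative
Fourier coefficients of $h$ vanish. Moreover each $\chi\tau_t\Phi$ is a character
of $\A$.

If $x\in D$ is selfadjoint then $h$ is real valued, hence constant. So
$\theta=\theta\Phi^{-1}\ga$ on $D$. Put $\ga'=\bE_0\Phi^{-1}|_{D'}$. By symmetry
$\chi=\chi\Phi\ga'=\theta\ga'$ on $D'$, and therefore
$\theta=\chi\ga=\theta\ga'\ga$ on $D$. The characters $\om\bE_0$, with $\om$ a
character of $D$, separate the points of $D$. Thus $\ga'\ga$ is the identity, and
likewise so is $\ga\ga'$. An isomorphism of commutative C*-algebras preserves the
involution.

Now take $\theta=\om\bE_0$, $z=(\om(\la_j))_j\in\bC^d$ and
$x=\sum_j\bar z_jv_j$. Then $|h|\leq\|x\|\leq|z|$ and $h(1)=0$. The mean of $h$ is
$\sum_j\bar z_j\,\chi\ga(\la_j)=|z|^2$. If $z\neq0$ this gives $|z|^2<|z|$. Hence
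$|z|<1$ for every $\om$, and the spectrum of $D$ is compact.
\end{proof}

The next lemma is well known. We include the usual proof, by Popescu's Poisson
transform \cite{Pop99}. It uses the following consequence of the
Blecher--Ruan--Sinclair theorem \cite[Proposition 2.3.4]{BleLeM04}: the quotient of
a unital operator algebra by a proper closed ideal has a unital completely
isometric representation on a Hilbert space.

\begin{lemma}\label{L:onto}
There is a homomorphism of $\fA_d$ onto $\A_X$ that maps generators to generators.
\end{lemma}

\begin{proof}
The forbidden words span an invariant subspace for $\fA_d$. So compression to
$\ell^2(\La^*)$ is a contractive homomorphism $\kappa\colon\fA_d\to\A_X$ with dense
range. Represent $\fA_d/\ker\kappa$ completely isometrically on a Hilbert space
$H$. The images $s_j$ of the generators form a row contraction, and $s_\mu=0$ for
forbidden $\mu$. For $0<r<1$ put $\Delta=(I-r^2\sum_js_js_j^*)^{1/2}$ and
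\[
W\colon H\to\ell^2(\La^*)\otimes H,\qquad
W\eta=\sum_{\mu\in\La^*}e_\mu\otimes r^{|\mu|}\Delta s_\mu^*\eta.
\]
The series $W^*W=\sum_\mu r^{2|\mu|}s_\mu\Delta^2s_\mu^*$ telescopes to $I$, and
$(T_j^*\otimes I)W=rWs_j^*$. Hence $f(rs)=W^*(f(T)\otimes I)W$ for every polynomial
$f$, and letting $r\to1$ gives $\|f(s)\|\leq\|f(T)\|$. So the map
$\fA_d/\ker\kappa\to\A_X$ is isometric, and its range is closed.
\end{proof}

\begin{lemma}\label{L:div}
If $\la_1,\dots,\la_d\in D$ and $\|\sum_j\la_j\la_j^*\|<1$, then
$\A=D+\sum_j(v_j-\la_j)\A$, without taking closures.
\end{lemma}

\begin{proof}
By Lemma \ref{L:onto} it suffices to treat $\A=\T_E^+$, which includes $\fA_d$.
Define the backward shifts $G_j(x)=v_j^*(x-\bE_0x)$. By \eqref{E:rel} and density,
each $G_j$ maps $\A$ into $\A$, and $x=\bE_0x+\sum_jv_jG_j(x)$.

Put $K=\sum_j\la_jG_j$ and $\ell=\sum_j\la_jv_j^*$. Then
$\|\ell\|^2=\|\sum_j\la_jp_j\la_j^*\|<1$. The operator $K$ vanishes on $\A_0$. For
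$m\geq1$ it maps $\A_m$ into $\A_{m-1}$, by left multiplication by $\ell$.
Consequently
\[
K^n(x)=\ell^n\Big(x-\sum_{k<n}\bE_kx\Big),\qquad\text{so}\qquad
\|K^n\|\leq(n+1)\|\ell\|^n .
\]
Given $x\in\A$ we may therefore put $g=\sum_{n\geq0}K^n(x)$, and then
\[
x=g-K(g)=\bE_0g+\sum_j(v_j-\la_j)G_j(g).\qedhere
\]
\end{proof}

With the $\la_j$ of Lemma \ref{L:mean}, we fix the notation
\[
u_j=v_j-\la_j,\qquad \xi_j=\bE_1\Phi(u_j).
\]
By construction $\bE_0\Phi(u_j)=0$. Hence \eqref{E:prod} gives, for every word
$\mu$ and every $x\in\A$,
\begin{equation}\label{E:low}
\bE_k\Phi(u_\mu x)=0\quad(k<|\mu|),\qquad
\bE_{|\mu|}\Phi(u_\mu x)=\xi_\mu\cdot\bE_0\Phi(x).
\end{equation}
Iterating Lemma \ref{L:div} gives the Taylor formula
\begin{equation}\label{E:taylor}
\A=\sum_{|\mu|\leq n}u_\mu D+\sum_{|\mu|=n+1}u_\mu\A\qquad(n\geq0).
\end{equation}

\section{Classification via C*-correspondences}

The following theorem is \cite[Corollary 8.12]{KakSha}, except that the
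isomorphisms in (ii) and (vi) are no longer required to be bounded.

\begin{theorem}\label{T:cor}
For monomial ideals $\I$ and $\J$ the following are equivalent:
\begin{enumerate}
\item $\T_E^+$ and $\T_F^+$ are completely isometrically isomorphic;
\item $\T_E^+$ and $\T_F^+$ are algebraically isomorphic;
\item the quantised dynamics are locally conjugate;
\item $E$ and $F$ are unitarily equivalent;
\item $\T_{E_0}^+$ and $\T_{F_0}^+$ are completely isometrically isomorphic;
\item $\T_{E_0}^+$ and $\T_{F_0}^+$ are algebraically isomorphic;
\item the minimal dynamics are locally conjugate;
\item $E_0$ and $F_0$ are unitarily equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
[(ii) $\Rightarrow$ (iii)]. Let $\Phi\colon\T_E^+\to\T_F^+$ be an isomorphism, and
identify $B$ with $A$ by the map $\ga$ of Lemma \ref{L:mean}. Applying the
homomorphism $\bE_0\Phi$ to $av_j=v_j\al_j(a)$ gives $a\la_j=\la_j\al_j(a)$. We
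subtract and obtain
\[
au_j=u_j\al_j(a).
\]
Applying $\bE_1\Phi$ now gives $a\xi_j=\xi_j\al_j(a)$. So the functions
$c_{ij}=w_i^*\xi_j\in q_iA$ satisfy
\begin{equation}\label{E:int}
\be_i(a)\,c_{ij}=c_{ij}\,\al_j(a)\qquad(a\in A).
\end{equation}
The case $a=1$ shows that $c_{ij}$ vanishes off $\Om^j$.

By \eqref{E:taylor} we can write
$\Phi^{-1}(w_k)=a_k+\sum_ju_ja_{jk}+\sum_{|\mu|=2}u_\mu x_{\mu k}$ with
$a_k,a_{jk}\in A$. Apply $\Phi$ and use \eqref{E:low}. The constant terms give
$a_k=0$, and then the linear terms give $w_k=\sum_j\xi_ja_{jk}$. Thus
$\sum_jc_{ij}a_{jk}=\delta_{ik}q_k$. It follows that for every $\om$ the matrix
\[
c(\om)=[c_{ij}(\om)],\qquad i\in S_\J(\om),\ j\in S_\I(\om),
\]
has a right inverse, so $|S_\J(\om)|\leq|S_\I(\om)|$. The isomorphism $\Phi^{-1}$
induces the same identification of $A$ with $B$, so it gives the reverse
inequality. Hence $c(\om)$ is square and invertible.

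Some term of its determinant is nonzero. So there is a bijection
$\pi\colon S_\I(\om)\to S_\J(\om)$ with $c_{\pi(j)j}(\om)\neq0$ for all
$j\in S_\I(\om)$. Choose a neighbourhood $U$ of $\om$ on which these functions do
not vanish and both index sets are constant. By \eqref{E:int} we have
$\al_j(a)=\be_{\pi(j)}(a)$ on $U$.

[(iii) $\Rightarrow$ (iv)]. Partition $\Om$ into finitely many clopen sets $U$ as
in Definition \ref{D:loc}, with bijections $\pi_U$. Then $E$ is the orthogonal sum
of the bimodules $v_jC(U)$ with $j\in S_\I(U)$, and similarly for $F$. The maps
$v_ja\mapsto w_{\pi_U(j)}a$, $a\in C(U)$, add up to a unitary equivalence.

[(iv) $\Rightarrow$ (i) $\Rightarrow$ (ii)] and
[(viii) $\Rightarrow$ (v) $\Rightarrow$ (vi)]. A unitary equivalence induces a
unitary between the Fock modules, which conjugates one tensor algebra onto the
other.

It remains to connect the two lists. Put $p=\bigvee_jp_j$. Since
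$T_{\mu j}^*T_{\mu j}\leq p_j$, we have $A_0=pA$ and $A=A_0\oplus\bC(1-p)$. We
claim that
\begin{equation}\label{E:sink}
p\neq1\iff\al_j(p)\neq p_j\text{ for some }j .
\end{equation}
Indeed, if $p\neq1$ then the diagonal projection $p$ annihilates some basis
vector. This is not $e_\mt$, so it is some $e_{j\nu}$, and
$T_j\al_j(1-p)=(1-p)T_j\neq0$. The converse is clear.

[(iii) $\Leftrightarrow$ (vii)]. The spectrum of $A_0$ is
$\{\om:S_\I(\om)\neq\mt\}$, so a local conjugacy restricts to the minimal dynamics.
Conversely, a local conjugacy of the minimal dynamics preserves the right side of
\eqref{E:sink}. So either $A=A_0$ and $B=B_0$, or each spectrum has one more
isolated point, with empty index set. In the latter case we match these two points.

[(iv) $\Rightarrow$ (viii)]. The inner products of $E$ span $A_0$, and those of $F$
span $B_0$.

[(vi) $\Rightarrow$ (ii)]. The Fock module of $E$ is the sum of the Fock module of
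$E_0$ and $\bC(1-p)$. Both $A_0$ and the $v_j$ vanish on the second summand. Thus
$\T_E^+=\T_{E_0}^++\bC1$, and $p$ is a right identity for $\T_{E_0}^+$. If $p=1$
the two algebras coincide. Otherwise $pv_j\neq v_j$ for some $j$ by \eqref{E:sink},
so $\T_{E_0}^+$ has no identity and $\T_E^+$ is its unitisation. The same holds for
$F$. Hence an isomorphism $\T_{E_0}^+\to\T_{F_0}^+$ extends to an isomorphism
$\T_E^+\to\T_F^+$.
\end{proof}

\begin{remark}
The proof of [(ii) $\Rightarrow$ (iii)] is valid for any finite family of
continuous maps from clopen subsets of a compact Hausdorff space into that space.
In particular it reproves \cite[Theorem 3.22]{DavKat11} for tensor algebras over
compact spaces. In this generality $c$ still defines an invertible adjointable
bimodule map $E\to F$, so $c(c^*c)^{-1/2}$ is a unitary equivalence. This settles
the commutative case of the question on algebraic isomorphisms in
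\cite[Section 3]{KatRam}.
\end{remark}

\section{Classification via subproduct systems}

The next theorem is \cite[Theorem 9.2]{KakSha}. (The statement there says
``homogeneous'', but its context and item (vi) concern monomial ideals.)

\begin{theorem}\label{T:sps}
For monomial ideals $\I$ and $\J$ the following are equivalent:
\begin{enumerate}
\item $\A_X$ and $\A_Y$ are completely isometrically isomorphic;
\item $\A_X$ and $\A_Y$ are algebraically isomorphic;
\item $\bC\sca{x_1,\dots,x_d}/\I$ and $\bC\sca{y_1,\dots,y_{d'}}/\J$ are isomorphic
as graded algebras;
\item $X$ and $Y$ are similar;
\item $X$ and $Y$ are isomorphic;
\item $d=d'$, and a permutation of the variables carries $\I$ onto $\J$.
\end{enumerate}
\end{theorem}

\begin{proof}
A permutation as in (vi) induces a unitary between the Fock spaces, which gives (i)
and (v). The implications [(i) $\Rightarrow$ (ii)] and
[(v) $\Rightarrow$ (iv) $\Rightarrow$ (iii)] hold by definition. Put
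\[
\cP_n=\spn\{T_\mu:|\mu|\leq n\},\qquad \cQ_n=\spn\{R_\nu:|\nu|\leq n\}.
\]
We show that each of (ii) and (iii) implies the following condition, and that it
implies (vi).
\begin{itemize}
\item[$(\ast)$] $\dim\cP_n=\dim\cQ_n$ for all $n$, and there is a basis
$\xi_1,\dots,\xi_d$ of $\spn\{R_1,\dots,R_{d'}\}$ such that $\xi_\mu=0$ for every
word $\mu$ forbidden by $\I$.
\end{itemize}

[(iii) $\Rightarrow$ $(\ast)$]. Take for $\xi_j$ the image of $T_j$.

[(ii) $\Rightarrow$ $(\ast)$]. Let $\Phi\colon\A_X\to\A_Y$ be an isomorphism, with
$u_j=T_j-\la_j$ and $\xi_j$ as in Section \ref{S:trans}. The linear map
\[
\Phi_n=(\bE_0+\dots+\bE_n)\Phi\colon\A_X\to\cQ_n
\]
is onto. By \eqref{E:low} it annihilates the second sum in \eqref{E:taylor}, and
the first sum lies in $\cP_n$. Hence $\Phi_n(\cP_n)=\cQ_n$ and
$\dim\cP_n\geq\dim\cQ_n$. By symmetry the dimensions are equal, so
\begin{equation}\label{E:inj}
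\Phi_n\text{ is injective on }\cP_n .
\end{equation}
For $n=1$ we see that $d=d'$ and that the $\xi_j=\Phi_1(u_j)$ are linearly
independent.

Let $\mu$ be a forbidden word of length $n$. The top term $T_\mu$ of the product
$u_\mu$ is zero, so $u_\mu\in\cP_{n-1}$. But $\Phi_{n-1}(u_\mu)=0$ by
\eqref{E:low}. Hence $u_\mu=0$ by \eqref{E:inj}, and
$\xi_\mu=\bE_n\Phi(u_\mu)=0$.

[$(\ast)$ $\Rightarrow$ (vi)]. Write $\xi_j=\sum_ic_{ij}R_i$. The matrix $[c_{ij}]$
is invertible, so there is a permutation $\pi$ with $c_{\pi(j)j}\neq0$ for all $j$.
If $\mu$ is forbidden by $\I$ and has length $n$, then
\[
0=\xi_\mu=\sum_{|\nu|=n}c_{\nu_1\mu_1}\cdots c_{\nu_n\mu_n}R_\nu .
\]
The nonzero $R_\nu$ are linearly independent, and the coefficient of
$\nu=\pi(\mu_1)\dots\pi(\mu_n)$ is nonzero. So this word is forbidden by $\J$. Thus
$\pi$ carries $\I$ into $\J$. By $(\ast)$ the two ideals forbid the same number of
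words of each length, so $\pi$ carries $\I$ onto $\J$.
\end{proof}

\begin{corollary}\label{C:cont}
Every algebraic isomorphism $\Phi\colon\A_X\to\A_Y$ is continuous.
\end{corollary}

\begin{proof}
By \eqref{E:taylor} and \eqref{E:inj} we have
$\ker\Phi_n=\sum_{|\mu|=n+1}u_\mu\A_X$. This is the range of a bounded operator
between Banach spaces and it has finite codimension, so it is closed. Hence every
$\Phi_n$ is continuous. If $x_k\to0$ and $\Phi(x_k)\to y$, then $\bE_ny=0$ for all
$n$, and $y=0$ by Fej\'er's theorem. The closed graph theorem applies.
\end{proof}

\section{Comparison with other proofs}

\subsection{Subproduct systems}

The step [$(\ast)$ $\Rightarrow$ (vi)] is the argument of
\cite[Remark 9.4]{KakSha}. What changes is the way to $(\ast)$. We never construct
a vacuum preserving isomorphism, so neither the shape of the character space nor a
disc or two-circle trick enters.

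The idea of translating the generators and comparing dimensions is due to Bell and
Zhang \cite{BelZha17}, who carry it out by an induction on iterated commutators.
Here \eqref{E:inj} takes the place of that induction.

Lemmas \ref{L:onto} and \ref{L:div} serve only to deal with discontinuous maps. If
$\Phi$ is bounded, then $\Phi_n(\cP_n)=\cQ_n$ follows at once from \eqref{E:low}
and the density of $\spn\{u_\mu\}$. So for bounded isomorphisms the proof of
Theorem \ref{T:sps} is linear algebra alone. Lemma \ref{L:div} is a form of
Gleason's problem, solved by the customary resolvent of the backward shift. For the
corresponding description of maximal ideals in the weakly closed free semigroup
algebra, see Davidson and Pitts \cite{DavPit98}.

\subsection{C*-correspondences}

The closest argument is that of Katsoulis and Ramsey \cite{KatRam}. For a
completely isometric isomorphism they show that the constant term is a strict
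contraction and satisfies the covariance relation. They remove it with a M\"obius
automorphism, and take the polar decomposition of the linear term. Lemma
\ref{L:mean} is a commutative counterpart of their first step that needs no
continuity, and plain subtraction replaces the automorphism.

The first half of Lemma \ref{L:mean} replaces the maximal analytic sets of
\cite{DavKat11}. Since the $c_{ij}$ are continuous and satisfy \eqref{E:int} at
every point, we need neither the diagonalisation of triangular representations nor
the separate treatment of fixed points in the appendix of \cite{KakSha}.

\begin{thebibliography}{99}

\bibitem{BelGre} J.~P. Bell and B. Greenfeld, \emph{Noncommutative point spaces of
symbolic dynamical systems}, arXiv:2402.06612.

\bibitem{BelZha17} J. Bell and J.~J. Zhang, \emph{An isomorphism lemma for graded
rings}, Proc. Amer. Math. Soc. \textbf{145} (2017), 989--994.

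\bibitem{BleLeM04} D.~P. Blecher and C. Le Merdy, \emph{Operator algebras and their
modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{DavKat11} K.~R. Davidson and E.~G. Katsoulis, \emph{Operator algebras for
multivariable dynamics}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~982.

\bibitem{DavPit98} K.~R. Davidson and D.~R. Pitts, \emph{The algebraic structure of
non-commutative analytic Toeplitz algebras}, Math. Ann. \textbf{311} (1998),
275--303.

\bibitem{DRS11} K.~R. Davidson, C. Ramsey and O.~M. Shalit, \emph{The isomorphism
problem for some universal operator algebras}, Adv. Math. \textbf{228} (2011),
167--218.

\bibitem{DavRoy11} K.~R. Davidson and J. Roydor, \emph{Isomorphisms of tensor
algebras of topological graphs}, Indiana Univ. Math. J. \textbf{60} (2011),
1249--1266.

\bibitem{HarSha} M. Hartz and O.~M. Shalit, \emph{Tensor algebras of subproduct
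systems and noncommutative function theory}, arXiv:2212.12729.

\bibitem{KakSha} E.~T.~A. Kakariadis and O.~M. Shalit, \emph{Operator algebras of
monomial ideals in noncommuting variables}, arXiv:1501.06495.

\bibitem{KatRam} E.~G. Katsoulis and C. Ramsey, \emph{The isomorphism problem for
tensor algebras of multivariable dynamical systems}, arXiv:2101.07834.

\bibitem{Kat04} T. Katsura, \emph{On C*-algebras associated with
C*-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Pop99} G. Popescu, \emph{Poisson transforms on some C*-algebras generated
by isometries}, J. Funct. Anal. \textbf{161} (1999), 27--61.

\bibitem{SSSS} M. Scherer, O.~M. Shalit, E. Shamovich and M. Suryawanshi,
\emph{Isomorphisms and representations of noncommutative function algebras},
arXiv:2611.09389.

\bibitem{ShaSol09} O.~M. Shalit and B. Solel, \emph{Subproduct systems}, Doc. Math.
\textbf{14} (2009), 801--868.

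\end{thebibliography}

\end{document}
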